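# The homogenized chessboard metric at every contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the homogenized metric of the planar chessboard with refractive indices $1$ and $\beta$, for every $\beta>1$ and in every direction. It was previously known in full only for $\beta\ge\sqrt{3/2}$. The unit ball is a polygon if and only if $\beta\ge\beta_*\approx1.17868$. For smaller $\beta$ it has infinitely many corners, which accumulate at finitely many points. The number of accumulation points is asymptotic to $16/(\pi^2(\beta^2-1))$ as $\beta\downarrow1$.

## 1. Introduction and results

Fix $\beta>1$ and put $\delta=\beta^2-1$. The open square $Q_{ij}=(i,i+1)\times(j,j+1)$ is *light* if $i+j$ is even, and *dark* otherwise. Let $a=\beta$ on the dark squares and $a=1$ elsewhere, including on the grid lines. The length $\mathcal L(\gamma)=\int a(\gamma)|\dot\gamma|$ defines a distance $d$. A *geodesic* is a curve of minimal length between its endpoints. Geodesics exist because $a$ is lower semicontinuous and $1\le a\le\beta$.

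The homogenized metric, or stable norm, is
$$\Phi(\xi)=\lim_{N\to\infty}d(0,N\xi)/N .$$
It is a norm with the symmetries of the square [2, 3]. It therefore suffices to compute it in the octant $C=\{0\le y\le x\}$.

### Previous results

Acerbi and Buttazzo [1] showed that $\Phi$ is not Riemannian. To my knowledge, the best results on its value are those of Amar, Crasta and Malusa [2, Theorems 6.3 and 6.4]:

* For $\beta\ge\beta_0^c\approx1.24084$, the unit ball is a regular octagon.
* For $\sqrt{3/2}\le\beta<\beta_0^c$, it is an explicit 16-gon. Its corners in $C$ have directions $(1,0),(3,1),(1,1)$.
* For $\beta<\sqrt{3/2}$, they compute $\Phi$ in cones around the axes. These cones shrink to the axes as $\beta\downarrow1$.

They leave the other directions open. They also observe that their description of geodesics fails below $\beta\approx1.17868$ [2, Example 5.6].

The chessboard is treated numerically in [8]. Schwetlick, Sutton and Zimmer [9] found infinitely many corners for a different, high-contrast medium, and suggested that their example might shed light on the low-contrast chessboard.

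### The recursion

Let $\Lambda=\{(m,n)\in\mathbb Z^2:m+n\text{ even}\}$. Its points are the *light vertices*, and the other points of $\mathbb Z^2$ are the *dark vertices*. A primitive vector of $\Lambda$ is either *odd* (both coordinates odd) or *even* (both coordinates even).

A *positive basis* is $(r,s)$ with $r,s\in\Lambda\cap C$ and $\det(r,s)=2$. Exactly one of $r,s,r+s$ is then even. A *pair* is a positive basis with $r$ and $s$ both odd. Its *centre* is $(r+s)/2$.

Put $r_k=(2k+1,1)$. The *roots* are the pairs $(r_{k+1},r_k)$ with $k\ge0$. The *children* of a pair $(r,s)$, with $e=r+s$, are
$$(r+ke,\ r+(k+1)e)\quad\text{and}\quad(s+(k+1)e,\ s+ke),\qquad k\ge0 .$$
Apply the Stern–Brocot construction [6, §4.5] to the basis $(2,0),(1,1)$ of $\Lambda$. It shows that every pair descends from a root in exactly one way. It also shows that taking the centre is a bijection from the set of pairs onto
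$$\mathcal P=\{(p,q):p>q\ge1,\ \gcd(p,q)=1,\ p+q\text{ odd}\}.$$

For an odd vector $r=(m,n)\in C$, define
$$u_i(t)=1-t-\delta\sum_{k=1}^{i}(-1)^{k+\lfloor kn/m\rfloor},\qquad v_j(t)=t-\delta\sum_{k=1}^{j}(-1)^{k+\lfloor km/n\rfloor},\tag{1}$$
$$F_r(t)=\sum_{i=0}^{m-1}\sqrt{u_i(t)}+\sum_{j=0}^{n-1}\sqrt{v_j(t)} .$$
The function $F_r$ is strictly concave on the open interval where all radicands are positive. We write $t_r$ for its critical point and $L_r=F_r(t_r)$ for its maximum. Lemma 9 shows that $t_r$ exists whenever it is used below.

Abbreviate $t_k=t_{r_k}$ and $L_k=L_{r_k}$, and let
$$K=\min\{k\ge0:L_{k+1}-L_k\ge2\}.$$

**Definition.** A pair is *reached* if it is a root or a child of a pair that splits. A reached pair $(r,s)$ *splits* if
$$t_s-t_r>\delta .$$
A reached pair is *terminal* if it does not split and is not a root $(r_{k+1},r_k)$ with $k\ge K$.

### New results

**Theorem 1.** Let $\beta>1$.

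**(a)** At most $1/(2\delta)$ pairs split.

**(b)** The following formulas hold for $\lambda,\mu\ge0$. The cones and rays on which they determine $\Phi$ cover $C$.
$$\begin{aligned}
\Phi(\lambda(1,0)+\mu r_K)&=\lambda+\mu L_K,\\
\Phi(\lambda r+\mu s)&=\lambda L_r+\mu L_s&&\text{if $(r,s)$ is terminal},\\
\Phi(r+s)&=\max_t\,[F_r(t)+F_s(t+\delta)]&&\text{if $(r,s)$ splits}.
\end{aligned}$$

**(c)** The corners of the unit ball in $C$ have exactly the following directions: $(1,0)$; $r_0,\dots,r_K$; and $r+k(r+s)$, $s+k(r+s)$ for $k\ge1$ and each pair $(r,s)$ that splits. The only other extreme points in $C$ have directions $r+s$, where $(r,s)$ splits. At these points $\Phi$ is differentiable, and corners accumulate from both sides.

The first formula in (b), and the case $\beta\ge\sqrt{3/2}$, are due to [2]. The proof below does not rely on them.

**Theorem 2.** For each $c\in\mathcal P$ there is $\beta_c>1$ such that the pair with centre $c$ splits if and only if $\beta<\beta_c$. The largest threshold is $\beta_*=\beta_{(2,1)}\approx1.17868$, the solution in $(1,\sqrt{3/2})$ of
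$$\frac{2}{\sqrt{2\beta^2-1}}+\frac1{\sqrt{4\beta^2-3}}=\frac1{\sqrt{3-2\beta^2}} .\tag{2}$$
Consequently the unit ball is a polygon if and only if $\beta\ge\beta_*$. The 16-gon formula of [2] holds for $\beta_*\le\beta<\beta^c_0$, and for no smaller $\beta$.

**Theorem 3.** Uniformly for $c=(p,q)\in\mathcal P$,
$$\beta_c^2-1=\frac{4pq}{(p^2+q^2)^2}\Big(1+O\big(\tfrac1p\big)\Big).$$
As $\beta\downarrow1$, the number of accumulation points of corners of the whole unit ball is
$$\frac{16}{\pi^2\delta}+O\big(\delta^{-1/2}\log(1/\delta)\big).$$

**Example.** For $\sqrt5/2\le\beta<\beta_*$, only the root $((3,1),(1,1))$ splits. The corners in $C$ have directions $(1,0)$, $(4k+3,2k+1)$ and $(4k+1,2k+1)$ for $k\ge0$. They accumulate in the direction $(2,1)$.

**Method.** Snell's law changes the squared components of the momentum only by multiples of $\delta$. Glendinning [5] proved the related fact that a ray in the chessboard takes finitely many directions. We combine this with the classical cutting and crossing arguments of Morse, Hedlund and Aubry–Mather theory (see [4]). Montealegre [7] used the Farey sequence to compute a different stable norm, that of slit tori.

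## 2. General properties of geodesics

For $w\in\Lambda$, the maps $z\mapsto z+w$ and $z\mapsto w-z$ preserve $a$. "Vertex" always means a point of $\mathbb Z^2$. A curve is *monotone* if both of its coordinates are nondecreasing.

**Lemma 4.** A geodesic from $0$ to a vertex $(m,n)$ with $m,n\ge0$ is monotone and polygonal.

*Proof.* A segment of a grid line is the unique geodesic between its endpoints. So the geodesic meets each grid line in a single interval of times, possibly empty or a point. It is straight inside each square, hence polygonal.

It also follows that the geodesic stays in $[0,m]\times[0,n]$ and crosses each open column once, from left to right. In an open column, $a$ depends only on $y$. Replacing $x$ by its running maximum there would shorten the curve unless $x$ is nondecreasing. The same argument applies to $y$. ∎

We parametrize monotone polygonal curves so that $|\dot\gamma|=a(\gamma)$, and write $\dot\gamma=(\sqrt u,\sqrt v)$. For any parametrized curve, the *action*
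$$\mathcal A(\gamma)=\frac12\int(\dot x^2+\dot y^2+1)\,d\tau+\frac\delta2\,(\text{time spent in dark squares})\tag{3}$$
is at least $\mathcal L(\gamma)$. Equality holds when $|\dot\gamma|=a(\gamma)$. A *slide* is a nontrivial part of a curve that runs along a grid line.

**Lemma 5.** A geodesic as in Lemma 4 obeys the following rules.

1. (Snell's law.) The value of $u$ is unchanged at an interior point of a horizontal edge. The value of $v$ is unchanged at an interior point of a vertical edge.
2. A slide along an edge extends to the dark endpoint of that edge.
3. On passing from one light square to another through a light vertex, $v$ changes by at most $\delta$.
4. If the geodesic passes through a dark vertex, it arrives and leaves along the same grid line.

*Proof.* Rule 1 follows by moving the breakpoint along the edge. It remains valid if one of the two adjacent segments lies on the edge.

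For rule 2, consider a horizontal edge. If the light square is above it, the geodesic cannot leave the edge into that square, since $u=1$ would force $v=0$. So it continues to the right endpoint, which is dark. If the light square is below, argue backwards in time. Vertical edges are symmetric.

For rules 3 and 4, place the vertex at the origin. Let $(u_-,v_-)$ and $(u_+,v_+)$ be the incoming and outgoing values. Let $b$ be the value of $a$ in the squares to the north-west and south-east. Fix a nearby point on each of the two segments, and reroute the curve between them through $(-\varepsilon\sqrt{u_-},0)$ and $(0,\varepsilon\sqrt{v_+})$. The change in length is at most
$$\varepsilon\big(-u_--v_++b\sqrt{u_-+v_+}\big)+O(\varepsilon^2).$$
Hence $u_-+v_+\le b^2$, and by symmetry $v_-+u_+\le b^2$.

In rule 3 we have $b=\beta$ and $u_\pm+v_\pm=1$, so $|v_+-v_-|\le\delta$. At a dark vertex $b=1$. Adding the two inequalities shows that neither segment lies in a dark square, so both lie on grid lines. The inequalities then force the same line. ∎

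**Lemma 6.** We have $\Phi(w)=d(0,w)$ for every $w=(m,n)\in\Lambda$ with $m,n\ge0$.

*Proof.* The inequality $\Phi(w)\le d(0,w)$ follows from periodicity, and the case $mn=0$ is trivial. Let $m,n\ge1$.

*Step 1: a monotone polygonal curve $\gamma$ from any point $z$ to $z+w$ has length at least $d(0,w)$.*

Extend $\gamma=(x,y)$ periodically, and put $\gamma_\eta(\tau)=(x(\tau),y(\tau-\eta))$. Let $I_i=\{\tau:i<x(\tau)<i+1\}$ and $J_j=\{\tau:j<y(\tau)<j+1\}$. These are bounded open intervals. By (3), the action of $\gamma_\eta$ over one period is
$$\text{const}+\frac\delta2\sum_{0\le i<m}\ \sum_{j:\ i+j\text{ odd}}|I_i\cap(J_j+\eta)| .$$

Each summand vanishes outside $[\inf I_i-\sup J_j,\ \sup I_i-\inf J_j]$ and is concave on this interval. Call the endpoints of these intervals *exceptional*. They form a locally finite set, unbounded in both directions. The action is concave between consecutive exceptional values, so some exceptional $\eta$ has action at most $\mathcal L(\gamma)$.

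For that $\eta$, the curve $\gamma_\eta$ passes through $(i,j+1)$ or $(i+1,j)$ with $i+j$ odd. This is a light vertex, so one period of $\gamma_\eta$ has length at least $d(0,w)$.

*Step 2.* Let $\gamma$ be monotone and polygonal with displacement $Nw$, parametrized by $\sigma=x+y$. The vector $\gamma(\sigma+m+n)-\gamma(\sigma)-w$ is a continuous multiple of $(1,-1)$. Its values at the starting points of the $N$ consecutive intervals of length $m+n$ sum to zero. Hence it vanishes somewhere.

Cut out the corresponding arc and translate the rest of the curve after it by $-w$. Step 1 and induction give $\mathcal L(\gamma)\ge N\,d(0,w)$. By Lemma 4, $d(0,Nw)\ge N\,d(0,w)$. ∎

## 3. Corridors and the recursion

Let $w=(m,n)\in\Lambda$ with $m,n\ge1$. A *corridor* to $w$ is a sequence $W$ of squares from $Q_{00}$ to $Q_{m-1,n-1}$, with steps $\rightarrow$ and $\uparrow$. Given $t$, there are unique numbers $u_0,\dots,u_{m-1}$ and $v_0,\dots,v_{n-1}$ such that
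$$v_0=t,\qquad u_i+v_j=a(Q_{ij})^2\quad\text{for all }Q_{ij}\in W .$$
Let $D_W(t)$ consist of the two multisets $\{u_i\}$ and $\{v_j\}$. We write unions of multisets additively. Put $F_W=\sum\sqrt{u_i}+\sum\sqrt{v_j}$, so that
$$2F_W'=\sum v_j^{-1/2}-\sum u_i^{-1/2}.\tag{4}$$

A geodesic from $0$ to $w$ is *free* if it contains no other vertex.

**Lemma 7.** A free geodesic runs through a corridor $W$. If $t$ is its initial value of $v$, then $F_W'(t)=0$ and its length is $F_W(t)$.

*Proof.* By rule 2 it has no slide. By rule 1, $u=u_i(t)$ in column $i$ and $v=v_j(t)$ in row $j$. Its length is $\int(\sqrt u\,dx+\sqrt v\,dy)=F_W(t)$. Its duration equals both $\sum u_i^{-1/2}$ and $\sum v_j^{-1/2}$. ∎

We view monotone curves as graphs of $y-x$ over $\sigma=x+y$, and use "above" and "below" in this sense. The corridor of a curve that avoids vertices is determined by which vertices lie above it and which lie below.

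For odd $w\in C$, let $W_w$ be the corridor of the segment $[0,w]$. Its entries are given by (1). For even $w\in C$ other than $(2,0)$, let $W_w$ be the corridor of $[0,w]$ pushed slightly below the dark vertex $w/2$. We write $D_w$ and $F_w$ accordingly.

We shall use the following fact. If $(r,s)$ is a positive basis and $e$ is the even one of $r,s,r+s$, then $\mathbb Z^2=\Lambda\cup(e/2+\Lambda)$. Hence:

> **(P)** Apart from its four corners, the closed parallelogram spanned by $r,s$ contains only the following vertices: its centre, if $r+s$ is even; the midpoints of its two even sides, otherwise.

**Lemma 8.** The last $v$-entry of $D_w(t)$ is $t$ for odd $w$, and $t+\delta$ for even $w$. For a pair $(r,s)$ with $e=r+s$, and $k\ge0$,
$$\begin{aligned}D_e(t)&=D_r(t)+D_s(t+\delta),\\ D_{r+ke}(t)&=D_r(t)+kD_e(t),\\ D_{s+ke}(t+\delta)&=D_s(t+\delta)+kD_e(t).\end{aligned}\tag{5}$$
The same identities therefore hold for $F$.

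*Proof.* We claim that
$$\begin{aligned}W_e&=W_r\uparrow\rightarrow W_s,\\ W_{e+\rho}&=W_e\rightarrow\uparrow W_\rho&&(\rho=r+ke),\\ W_{\rho+e}&=W_\rho\rightarrow\uparrow W_e&&(\rho=s+ke),\end{aligned}$$
where the second corridor on each right side is translated.

Consider the triangles $(0,r,e)$, $(0,e,e+\rho)$ and $(0,\rho,\rho+e)$ respectively. By (P), each contains no vertices other than its corners and the midpoint of its even side. The middle corner lies below the opposite side in the first triangle, and above it in the other two. So in each identity the two corridors pass every vertex on the same side. This proves the claim.

Starting from a light square, the steps $\uparrow\rightarrow$ increase $v$ by $\delta$, and the steps $\rightarrow\uparrow$ decrease it by $\delta$. The intermediate dark square adds no further row or column. The statement about last entries is trivial for the vectors $r_k$. That statement and (5) now follow together, by induction along the tree of pairs and on $k$. ∎

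For the vectors $r_k$ we have
$$F_{r_k}(t)=\sqrt t+\sqrt{1-t}+kE(t),\qquad E(t)=\sqrt{1-t}+\sqrt{\beta^2-t}.$$
So $t_k$ is the solution of
$$t^{-1/2}=(k+1)(1-t)^{-1/2}+k(\beta^2-t)^{-1/2}.\tag{6}$$
Thus $t_k$ decreases strictly from $t_0=1/2$ to $0$. The right side of (6), evaluated at $t_k$ and divided by $2k+1$, decreases with $k$. Therefore
$$t_k\le\Big(\frac{2k+3}{2k+1}\Big)^2t_{k+1}.\tag{7}$$

The sequence $L_k$ is convex, being a maximum of affine functions of $k$. Moreover
$$E(t_k)\le L_{k+1}-L_k\le E(t_{k+1}).\tag{8}$$
Since $E(0)=1+\beta>2$, the number $K$ is finite.

**Lemma 9.** Let $(r,s)$ be a reached pair descending from the root $(r_{l+1},r_l)$.

**(a)** The critical points exist, and $t_r<t_s$. For $t\in[t_r,t_s]$, the $v$-entries of $D_r(t)$ and $D_s(t)$ lie in $[t_{l+1},t_l]$, and their $u$-entries lie in $[1/2,\beta^2]$.

**(b)** If the pair splits and $e=r+s$, then $F_e$ has a critical point $t_e\in(t_r,t_s-\delta)$. As $k\to\infty$, $t_{r+ke}$ increases strictly to $t_e$, and $t_{s+ke}$ decreases strictly to $t_e+\delta$.

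*Proof.* Part (a) is clear for roots. Assume (a) for a pair that splits. By (5), $F_e$ is smooth on $[t_r,t_s-\delta]$, and
$$F_e'(t_r)=F_s'(t_r+\delta)>0,\qquad F_e'(t_s-\delta)=F_r'(t_s-\delta)<0 .$$
This gives $t_e$.

On $(t_r,t_e)$ we have $F_r'<0<F_e'$. So for $k\ge1$ the zero of $F_r'+kF_e'$ lies in this interval, increases strictly with $k$, and tends to $t_e$. The same argument applies to $F_s'(t+\delta)+kF_e'(t)$ on $(t_e,t_s-\delta)$. This proves (b).

On the interval belonging to a child, (5) evaluates $D_r$ and $D_s$ only at points of $[t_r,t_s]$. So the children satisfy (a). ∎

**Proof of Theorem 1(a).** The intervals $(t_r,t_s)$ of the roots are disjoint subsets of $(0,1/2)$. When a pair splits, the interval $(t_e,t_e+\delta)$ and the intervals of its children are pairwise disjoint subsets of $(t_r,t_s)$. Hence the intervals $(t_e,t_e+\delta)$ of all the pairs that split are disjoint subsets of $(0,1/2)$. ∎

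## 4. Construction of the geodesics

A *guide* for a primitive vector $w$ is a free geodesic from $0$ to $w$ with corridor $W_w$. If $w$ has a guide, then $\Phi(w)=\max F_w$ by Lemmas 6 and 7.

We first exclude rays that meet a grid line at the critical angle and then slide along it.

**Lemma 10.** Let $\gamma$ be a geodesic of length $\ell$ from $0$ to a dark vertex $c=(p,q)$ with $p,q\ge1$, containing no other vertex. Suppose that its first segment has slope in $(0,1)$. Suppose also that its only slide is a final horizontal one, of length $\alpha\in(0,1)$. Then
$$d(0,2c)<2\ell\qquad\text{and}\qquad d(0,c+(1,0))<\ell+1 .$$

*Proof.* The slide is entered from the dark square $Q_{p-1,q-1}$, where $u=1$ and $v=\delta$ by Snell's law. So the last row is crossed in time $T=\delta^{-1/2}$. The initial value $t\in(0,1/2)$ of $v$ is a multiple of $\delta$.

*Case $\delta\le1/4$.* Continue $\gamma$ either by its reflection in $c$ or by a unit horizontal slide. Let the resulting curve pass $c$ at time $0$. In both cases it slides during $[-\alpha,\alpha]$.

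Keep $x(\tau)$, and replace $y(\tau)$ on $[-\alpha-T,\alpha]$ by the affine function with the same end values. The time in dark squares increases by exactly $\alpha$. Twice the action therefore changes by
$$\frac1{T+2\alpha}-\frac1T+\delta\alpha=\frac{\alpha(2\alpha-T)}{T^2(T+2\alpha)} .$$
This is negative because $T\ge2$. Both inequalities follow.

*Case $\delta>1/4$.* Now $t=\delta<1/2$ and $T<2$. Crossing the first column takes time $(1-\delta)^{-1/2}\in(1,T)$. In the second column $u=1$. So $\gamma$ reaches $y=1$ at a point with $1<x<2$. The square above is light, so Snell's law forces a slide. Thus
$$c=(2,1),\qquad \ell=1+\sqrt{2-\beta^2}+\sqrt{\beta^2-1}.$$

The segment $[0,(3,1)]$ has length $\ell_1=\sqrt{10}\,(2+\beta)/3$. We claim that
$$\sqrt2+\ell_1<2\ell\qquad\text{for }\sqrt5/2\le\beta\le\sqrt{3/2}.$$
The left side is affine in $\beta$ and the right side is concave, so it suffices to check the endpoints. At $\beta=\sqrt5/2$, the left side is less than $4.71$ and the right side is $3+\sqrt3>4.73$. At $\beta=\sqrt{3/2}$, the left side is less than $4.82$ and the right side is $2+2\sqrt2>4.82$.

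Hence $d(0,(4,2))\le\sqrt2+\ell_1<2\ell$. Since $\ell\le1+\sqrt2$, we also get $d(0,(3,1))\le\ell_1<\ell+1$. ∎

**Lemma 11.** The vectors $r_0,\dots,r_K$ have guides, and $\Phi(r_{K+1})=L_K+2$. No root $(r_{k+1},r_k)$ with $k\ge K$ splits.

*Proof.* We first show that
$$d(0,r_k)=\min_{0\le l\le k}\big(L_l+2(k-l)\big).\tag{9}$$
By (6), the path from $0$ with velocity $(\sqrt{u_i(t_l)},\sqrt{t_l})$ in column $i$ reaches $r_l$. Its length is $L_l$. Adding a slide gives "$\le$" in (9).

Conversely, take a geodesic from $0$ to $r_k$, defined on $[0,T]$. Let $J$ be the time interval on which $0<y<1$. Extend $y$ by constants, and form $\gamma_\eta$ as in Lemma 6 for those $\eta$ with $J+\eta\subset[0,T]$. These curves join $0$ to $r_k$.

By the same concavity as before, the action is minimized at an exceptional $\eta$ or at an endpoint of the allowed range. In either case we get a geodesic that leaves $y=0$ at a light vertex or reaches $y=1$ at a light vertex. Apply $z\mapsto r_k-z$ if necessary, and move the initial slide to the end. We may then assume that the geodesic leaves $y=0$ at the origin.

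Let $z$ be its first point on $y=1$. By rule 4, $z$ is not a dark vertex. By rule 2, there is then no slide before $z$.

Suppose that $z$ is interior to an edge. By Snell's law, the square below that edge is dark. So the first segment has slope less than $1$, and the geodesic slides through a dark vertex $c$ and on to $c+(1,0)$. This contradicts Lemma 10. Hence $z=r_l$ for some $l$, and Lemma 7 gives (9).

The first two assertions of the lemma follow from (9), Lemma 6 and the definition of $K$.

Finally, suppose that $(r_{k+1},r_k)$ splits. If $k=0$, then $\delta<1/2$, so $\Phi(r_1)\le\ell_1<2+\sqrt2$, which forces $K\ge1$. If $k\ge1$, then (7) gives $\delta<t_k-t_{k+1}<2t_{k+1}$. By (8),
$$L_{k+1}-L_k\le E(t_{k+1})\le2\sqrt{1+\delta/2-t_{k+1}}<2 .$$
Convexity of $(L_k)$ gives $k<K$. ∎

The next lemma is the inductive step.

**Lemma 12.** Let $(r,s)$ be a positive basis whose two vectors have guides, and put $w=r+s$. If $\Phi(w)<\Phi(r)+\Phi(s)$, then $w$ has a guide.

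*Proof.* *Step 1: barriers.* By Lemma 6, the periodic extension of a guide for $r$ is minimizing between any two of its points. Each vertex off the line $\mathbb Rr$ lies strictly on the same side of this curve as of the line. If $r$ is even, the curve passes below the dark vertices on the line, and its point reflection passes above them. The same holds for $s$.

Choose such minimizing graphs $h_1,h_2$ along the lower lines $\mathbb Rr$ and $r+\mathbb Rs$, passing above any dark vertices on these lines. Choose $h_3,h_4$ along the upper lines $\mathbb Rs$ and $s+\mathbb Rr$, passing below any dark vertices on them. The points $0$ and $w$ lie on or above $h_1,h_2$, and on or below $h_3,h_4$.

For two polygonal graphs over the same interval,
$$\mathcal L(\max(h,h'))+\mathcal L(\min(h,h'))=\mathcal L(h)+\mathcal L(h').$$
So if both are geodesics and $h\ge h'$ at both ends, their maximum and minimum are geodesics. Let $h_0$ be any geodesic from $0$ to $w$. Applying this observation four times shows that
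$$\gamma=\min\big(\max(h_0,h_1,h_2),\,h_3,\,h_4\big)$$
is a geodesic from $0$ to $w$.

*Step 2: the sides on which $\gamma$ passes the vertices.* Let $z\neq r,s$ be a vertex with $0<\sigma(z)<\sigma(w)$.

Suppose $z$ is strictly below $[0,w]$. Then it is strictly below both upper lines, hence strictly below $h_3$ and $h_4$. By (P), it is either strictly below a lower line or is a dark vertex on a lower line. So it is strictly below $h_1$ or $h_2$. Therefore it is strictly below $\gamma$.

If $z$ is strictly above $[0,w]$, it is likewise strictly above $h_3$ or $h_4$, hence strictly above $\gamma$.

In the same way, $r$ is on or below $\gamma$, and $s$ is on or above it. Neither lies on $\gamma$, because $\Phi(w)<\Phi(r)+\Phi(s)$. Thus $\gamma$ passes each vertex off $[0,w]$ strictly on the same side as $[0,w]$ does.

If $w$ is odd, $\gamma$ is a guide. If $w$ is even and $\gamma$ avoids $c=w/2$, then $\gamma$ or its reflection in $c$ is a guide.

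*Step 3: $\gamma$ avoids $c$.* Suppose that $\gamma$ contains $c=(p,q)$, where $p>q\ge1$. By symmetry, $d(0,2c)=2d(0,c)$. The arc from $0$ to $c$ contains no other vertex. By rules 4 and 2, it ends with a slide of length less than $1$ and has no other slide. This slide is entered from the dark square $Q_{p-1,q-1}$.

The vertex $(p-1,q-1)$ lies below $[0,w]$, hence below $\gamma$. So $\gamma$ enters $Q_{p-1,q-1}$ through its left edge, coming from a light square. Thus $v<1$ in $Q_{p-1,q-1}$, and by Snell's law the slide cannot be vertical.

The vertex $(1,1)$ lies above $[0,w]$, hence above $\gamma$. So the first segment has slope in $(0,1)$. Lemma 10 now gives $d(0,2c)<2d(0,c)$, a contradiction. ∎

## 5. Proof of Theorem 1(b) and (c)

**Part (b).** Recall that a norm satisfying $\Phi(r+s)=\Phi(r)+\Phi(s)$ is linear on the cone spanned by $r$ and $s$. Since $\Phi(2,0)=2$, Lemma 11 gives the first formula.

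Now let $(r,s)$ be a reached pair whose vectors have guides, and put $e=r+s$.

*Suppose the pair does not split.* If $\Phi(e)<L_r+L_s$, then $e$ has a guide by Lemma 12. Let $t$ be its initial value of $v$. By Lemma 7 and (5),
$$F_r'(t)+F_s'(t+\delta)=0 .$$
The guide passes above $r=(m,n)$, so it reaches $y=n$ before it reaches $x=m$. This says that $\sum_{j<n}v_j^{-1/2}<\sum_{i<m}u_i^{-1/2}$, that is, $F_r'(t)<0$ by (4). Hence $F_s'(t+\delta)>0$.

By concavity, $t>t_r$ and $t+\delta<t_s$. Then the pair splits, a contradiction. So $\Phi(e)=L_r+L_s$, and $\Phi$ is linear on the cone of the pair.

*Suppose the pair splits.* Follow the guide for $r$ by the guide for $s$. At the junction, $v$ jumps from $t_r$ to $t_s$ by Lemma 8, which violates rule 3. So $\Phi(e)<L_r+L_s$, and $e$ has a guide. This gives the third formula. The guide for $e$ starts with $v=t_e$ and ends with $v=t_e+\delta$.

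Assume that $\rho=r+ke$ has a guide. The guide for $e$ followed by the guide for $\rho$ has a jump of size $t_e+\delta-t_\rho>\delta$, by Lemma 9. Similarly, if $\rho=s+ke$ has a guide, then the guide for $\rho$ followed by the guide for $e$ has a jump of size $t_\rho-t_e>\delta$.

In both cases rule 3 gives $\Phi(\rho+e)<\Phi(\rho)+\Phi(e)$, so $\rho+e$ has a guide by Lemma 12. By induction on $k$, all vectors of all children have guides.

By Lemma 11, this argument starts at the roots with $k<K$ and reaches every pair that is terminal or splits. The cone of a pair that splits is the union of the cones of its children and the ray through $e$. Only finitely many pairs split, so the stated cones and rays cover $C$.

**Part (c).** The one-sided directional derivative of $\Phi$ satisfies
$$\Phi'(\rho;\xi)=\lim_{j\to\infty}[\Phi(\xi+j\rho)-j\Phi(\rho)],\qquad \Phi'(\rho;\xi+\rho)=\Phi'(\rho;\xi)+\Phi(\rho).$$
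We claim that every pair $(r,s)$ that is terminal or splits satisfies
$$\Phi'(r;s)>F_s(t_r),\qquad\Phi'(s;r)>F_r(t_s).\tag{10}$$
For a terminal pair, the left sides are $L_s$ and $L_r$, so the claim is clear.

For a pair that splits, we may assume (10) for its children, since there are only finitely many splits. Using the child $(r,s+2r)$ and (5), we get
$$\Phi'(r;s)=\Phi'(r;s+2r)-2L_r>F_{s+2r}(t_r)-2L_r=F_s(t_r+\delta)>F_s(t_r).$$
The last step uses $t_r+\delta<t_s$. In the same way, the child $(r+2s,s)$ gives $\Phi'(s;r)>F_r(t_s-\delta)>F_r(t_s)$. This proves (10).

We now treat each direction in turn.

*The directions $\rho=r+ke$ and $\rho=s+ke$ with $k\ge1$, and $\rho=r_k$ with $0<k<K$.* In the last case put $e=(2,0)$. Then $F_{\rho+e}+F_{\rho-e}=2F_\rho$. Applying (10) to the two pairs formed by $\rho$ and $\rho\pm e$ gives
$$\Phi'(\rho;\rho+e)+\Phi'(\rho;\rho-e)>2\Phi(\rho).$$
Differentiability would give equality, so there is a corner.

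*The directions $(1,0)$ and $(1,1)$.* The unit ball lies in the Euclidean unit disc and touches the circle in these directions. On each side of such a point its boundary is a segment. So there is a corner.

*The direction $r_K$ with $K\ge1$.* The terminal pair adjacent to $r_K$ is $(r_K,s)$, where $s=r_{K-1}+2jr_K$ for some $j\ge0$. If there were no corner, $\Phi$ would be linear on the cone spanned by $(2,0)$ and $s$. This would give $\Phi(s+(2,0))=L_s+2$.

For $j=0$, this contradicts $L_K-L_{K-1}<2$. For $j\ge1$, the guide for $s$ crosses $y=1$ inside an edge. Insert a horizontal slide of length $2$ there. The resulting curve has length $L_s+2$ and joins $0$ to $s+(2,0)$. It violates Snell's law where the slide meets the segment lying in a light square. So it is not a geodesic, again a contradiction.

*The direction $e=r+s$, where $(r,s)$ splits.* By (5),
$$F_r(t_e)\le L_{r+ke}-k\Phi(e)\le F_r(t_{r+ke}).$$
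Letting $k\to\infty$ gives $\Phi'(e;r)=F_r(t_e)$. Likewise $\Phi'(e;s)=F_s(t_e+\delta)$. These two numbers sum to $\Phi(e)$. Since $s=e-r$, we obtain $\Phi'(e;r)+\Phi'(e;-r)=0$, so $\Phi$ is differentiable at $e$. The corresponding boundary point is a limit of corners from both sides, hence extreme.

By (b), every other boundary point in $C$ is interior to a segment of the boundary. ∎

## 6. Proof of Theorem 2

For an odd vector $r$, define the following ratios, with sums over $D_r(t)$:
$$U_r(t)=\frac{\sum u_i^{-3/2}}{\sum u_i^{-1/2}},\qquad V_r(t)=\frac{\sum v_j^{-3/2}}{\sum v_j^{-1/2}} .$$
Write $S_k=\sum v_j^{-k/2}$. The derivative of $V_r$ has the sign of $S_3^2-3S_1S_5$, which is negative by Cauchy–Schwarz. So $V_r$ is strictly decreasing. Similarly $U_r$ is strictly increasing.

**Step 1.** Every reached pair satisfies
$$U_r\le U_s\quad\text{and}\quad V_r\ge V_s\qquad\text{on }[t_r,t_s].\tag{11}$$

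For a root, $V_r=V_s=1/t$. Also $U_{r_k}$ is a weighted mean of $(1-t)^{-1}$ and $(\beta^2-t)^{-1}$, and the weight of the smaller number increases with $k$. So (11) holds for roots.

Suppose that (11) holds for a pair that splits. For $t\in[t_r,t_s-\delta]$ we then have $U_r(t)<U_s(t+\delta)$ and $V_r(t)>V_s(t+\delta)$. By (5), the data of the two vectors of a child, at a common argument, have the form $iD_r(t)+jD_s(t+\delta)$. The proportion $j/(i+j)$ is larger for the second vector of the child. The ratios $U$ and $V$ of such a union are weighted means of those of its two parts. This gives (11) for the child.

**Step 2.** We now vary $\delta$. By the implicit function theorem, $t_r$ is a smooth function of $\delta$. Put $\kappa_r=t_r-\delta\,dt_r/d\delta$. By (1), along $t=t_r$ we have
$$\delta\frac{dv_j}{d\delta}=v_j-\kappa_r,\qquad\delta\frac{du_i}{d\delta}=u_i-1+\kappa_r .$$
Differentiating the identity $\sum v_j^{-1/2}=\sum u_i^{-1/2}$ gives
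$$\kappa_r=\frac{U_r(t_r)}{U_r(t_r)+V_r(t_r)} .$$
By (11) and the strict monotonicity of $U$ and $V$, every reached pair has $\kappa_r<\kappa_s$.

Let $g(\delta)=t_s-t_r-\delta$. At any zero of $g$,
$$\delta g'(\delta)=\kappa_r-\kappa_s<0.\tag{12}$$

**Step 3.** We argue by induction along the tree. Suppose that the pair is reached exactly for $0<\delta<\delta'$. Here $\delta'=\infty$ for a root, and otherwise $\delta'$ is the zero of the parent's function $g$.

As $\delta\to0$, we have $t_{(m,n)}\to n^2/(m^2+n^2)$. So $g>0$ near $0$.

Also $g<0$ near $\delta'$. For a root this holds because $g<1/2-\delta$. For a child, Lemma 9 shows that $t_s-t_r$ is less than the parent's $g$, which tends to $0$ as $\delta\uparrow\delta'$.

By (12), $g$ has exactly one zero $\delta_c\in(0,\delta')$, and the pair splits exactly when $\delta<\delta_c$. Put $\beta_c=\sqrt{1+\delta_c}$.

**Step 4.** Thresholds decrease from parent to child. For the root $(r_1,r_0)$, the threshold is given by $t_1=1/2-\delta$. By (6) this is equation (2), and $\delta_{(2,1)}\approx0.389$. Any other root can split only if $\delta<t_1$, and $t_1<1/4$ by (6). So $\beta_*$ is the largest threshold.

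By Theorem 1(c), the unit ball is a polygon exactly when no pair splits, that is, when $\beta\ge\beta_*$. Finally, $K=1$ for $\beta_1^c\le\beta<\beta_0^c$, where $\beta_1^c\approx1.06413$ [2, §3]. This gives the statement about the 16-gon. ∎

The example in §1 also follows. For $\delta\ge1/4$ no other root splits, and the children of $(r_1,r_0)$ have $t_s-t_r<1/2-\delta\le\delta$.

## 7. Proof of Theorem 3

**Step 1: a polynomial identity.** Write $r=(m_r,n_r)$, and write the entries of $D_r(t)$ as $u_i=1-t-\alpha_i\delta$ and $v_j=t+b_j\delta$. Define the Laurent polynomials
$$A_r=\sum_iX^{\alpha_i},\qquad B_r=\sum_jX^{b_j}.$$
By (5),
$$B_e=B_r+XB_s,\qquad B_{r+ke}=B_r+kB_e,\qquad B_{s+ke}=B_s+kX^{-1}B_e,$$
and the same relations hold for $A$.

Say that a Laurent polynomial has *mass* $M$ if it equals $(X-1)\nu(X)$, where $\nu$ has nonnegative coefficients and $\nu(1)=M$. For a pair with centre $(p,q)$, we claim:

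1. $n_rB_s-n_sB_r$ has mass $(n_s-n_r)^2/4$;
2. $n_rXB_s-n_sB_r$ has mass $(n_s+n_r)^2/4=q^2$.

Claim 1 implies claim 2, by adding $(X-1)n_rB_s$. For a child, the polynomial in claim 1 equals the parent's polynomial in claim 2, or $X^{-1}$ times it. The second coordinates of the child's two vectors differ by $n_r+n_s$. So claim 2 for a pair implies claim 1 for its children. For a root, the polynomial in claim 1 is $0$. This proves both claims.

The same induction works for $A$, with $m$ in place of $n$. Here $A_{r_k}=k+1+kX^{-1}$, so for a root $m_rA_s-m_sA_r=1-X^{-1}$, which has the required mass $1$. Thus $m_rXA_s-m_sA_r$ has mass $p^2$.

**Step 2: the threshold.** Take $\delta=\delta_c<1/2$. The pair is reached, and $t_s=t_r+\delta$. Let $T_r$ be the common value of $\sum u_i^{-1/2}$ and $\sum v_j^{-1/2}$ over $D_r(t_r)$. Define $T_s$ likewise, and put $T=T_r+T_s$.

Apply the linear map $X^l\mapsto(t_r+l\delta)^{-1/2}$ to claim 2. Apply $X^l\mapsto(1-t_r-l\delta)^{-1/2}$ to its analogue for $A$. The mean value theorem gives
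$$n_rT_s-n_sT_r=-\tfrac12\delta q^2v_*^{-3/2},\qquad m_rT_s-m_sT_r=\tfrac12\delta p^2u_*^{-3/2}.$$
Here $v_*$ lies between the smallest and largest $v$-entries of $D_e(t_r)$, and $u_*$ lies between its smallest and largest $u$-entries.

Multiply the first equation by $-2p$ and the second by $2q$, and add. Since $\det(r,s)=2$, we obtain
$$2T=\delta pq\,\big(p\,u_*^{-3/2}+q\,v_*^{-3/2}\big).$$
Define $\bar u,\bar v$ by $T=2p\,\bar u^{-1/2}=2q\,\bar v^{-1/2}$. They lie in the same ranges as $u_*$ and $v_*$ respectively. Then
$$4=\delta pq\,\big(\bar u^{1/2}u_*^{-3/2}+\bar v^{1/2}v_*^{-3/2}\big),\qquad \frac{\bar v}{\bar u}=\frac{q^2}{p^2}.\tag{13}$$

All implied constants below are absolute. By Lemma 9(a) and (7), the $u$-entries lie in $[1/2,3/2]$, and any two $v$-entries have ratio at most $9$. Hence $v_*\asymp\bar v\asymp q^2/p^2$, and (13) gives $\delta\asymp q/p^3$.

There are $2q$ $v$-entries, and consecutive ones differ by $\delta$. Each $u$-entry equals $1-v_j$ or $1+\delta-v_j$ for some $j$. So each of
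$$|v_*-\bar v|,\qquad|u_*-\bar u|,\qquad|\bar u+\bar v-1|$$
is at most $2q\delta=O(\bar v/p)$. Substituting in (13) gives
$$4=\delta pq\Big(\frac1{\bar u}+\frac1{\bar v}\Big)\big(1+O(1/p)\big)=\delta\,\frac{(p^2+q^2)^2}{pq}\big(1+O(1/p)\big).$$
This is the first assertion of the theorem.

**Step 3: counting.** By Theorems 1 and 2 and symmetry, the number of accumulation points is $8\,\#\{c\in\mathcal P:\delta<\delta_c\}$.

Let $\theta$ be the polar angle of $c$. By Step 2, $\delta_c=2\sin2\theta/\varrho_c^2$ with $\varrho_c=|c|+O(1)$. Put $R=\delta^{-1/2}$, and define in polar coordinates
$$\Omega=\{0<\theta<\pi/4,\ \varrho^2<2\sin2\theta\}.$$
This region has area $1/2$ and a rectifiable boundary. The conditions $\delta<\delta_c$ and $c\in R\Omega$ can disagree only when $c$ is within distance $O(1)$ of $\partial(R\Omega)$. There are $O(R)$ such points.

The region $R\Omega$ contains $R^2/4+O(R)$ integer points with $p+q$ odd. The greatest common divisor of the coordinates of such a point is odd. Möbius inversion therefore gives
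$$\#(\mathcal P\cap R\Omega)=\sum_{\substack{k\le\sqrt2R\\k\text{ odd}}}\mu(k)\Big(\frac{R^2}{4k^2}+O\Big(\frac Rk\Big)\Big)=\frac{2R^2}{\pi^2}+O(R\log R),$$
where we used $\sum_{k\text{ odd}}\mu(k)k^{-2}=8/\pi^2$. Multiplying by $8$ completes the proof. ∎
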